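# Can PDFs absorb new physics exactly?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Closure tests have shown that a fit of parton distribution functions (PDFs) can hide a heavy $W'$ to within the errors of the High-Luminosity LHC. I prove that the absorption can be exact. Through NNLO in QCD, with DGLAP evolution, any smooth distortion of the inclusive neutral- and charged-current Drell–Yan mass spectra on a window $M\le M_{\max}$ is reproduced by a deformation of the PDFs. The deformation respects the sum rules and, for small signals, positivity. It changes neither photon-exchange deep-inelastic scattering (DIS) nor the PDFs above any chosen $x_*>M_{\max}^2/S$, and this bound on $x_*$ is optimal. It can also be made invisible to all inclusive DIS on protons, or on isoscalar targets. No precision on these data can then expose the signal, even in a simultaneous fit. I also identify a combination of data that does forbid exact absorption at Born level.

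## 1 Background and motivation

PDFs are fitted to data under the assumption that the Standard Model (SM) holds. A new interaction that distorts those data may therefore be mistaken for a feature of the proton. The standard example is a heavy $SU(2)_L$ triplet $W'$. Its contact interaction multiplies the charged-current Drell–Yan spectrum at mass $M\gg m_W$ by

$$K(M)=\left(1-\hat W M^2/m_W^2\right)^2 . \tag{1}$$

Refs. [1,2] found that a global fit absorbs this signal up to $\hat W=8\cdot10^{-5}$, or $M_{W'}=13.8$ TeV at unit coupling. Projected data from the Forward Physics Facility (FPF) moved the threshold to 22.5 TeV in Ref. [1]. The later analysis [3], which includes the Electron-Ion Collider (EIC), quotes 19.5 TeV. The other known remedies are conservative energy cuts and simultaneous fits of PDFs and effective operators [1,4,5], profiling over a PDF prior [6], and a posteriori bias correction [7].

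These results hold at a given precision and for a given parametrisation or prior. They leave two questions open. Would enough luminosity always expose the signal? Would sufficiently precise inclusive DIS always do so? I show that for inclusive mass spectra both answers are no. To my knowledge, exact absorption has not been established before.

The construction uses the familiar blindness of photon-exchange DIS to $q-\bar q$ [8]. The difficulty is that the equation to be solved is quadratic and of the first kind, and that evolution makes its order vary with $M$. I treat it with two standard tools: a parametrix [9] and the method of steps for delay equations. Linear equations of variable order are studied, for example, in Ref. [10].

## 2 Exact PDF contamination from new physics

### 2.1 Methodology

I work at leading twist in $\overline{\rm MS}$, with five massless flavours, Born-level electroweak couplings and two-generation mixing with angle $\theta_C$. The QCD order is $n=0,1$ or $2$, and $\mu_F=\mu_R=M$. The direct effect of heavy new physics on low-energy data is neglected.

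Let $y=\ln(1/x)$ and $t=\ln(S/M^2)$. Mellin moments become Laplace transforms, $\hat f(N)=\int_0^\infty e^{-Ny}f(y)\,dy$, and Mellin convolutions become ordinary convolutions $*$. The mass window $[M_{\min},M_{\max}]$ corresponds to $t\in[t_-,t_+]$, with $t_->0$.

The observables are the charge-summed charged-current spectrum $\sigma_C$ and the neutral-current spectrum $\sigma_N$, both integrated over everything except $M$. I normalise them so that at Born level

$$\sigma_C=\sum_{i=u,c}\ \sum_{j=d,s}|V_{ij}|^2\,(q_i*\bar q_j+q_j*\bar q_i),\qquad \sigma_N=\sum_q w_q(t)\,q*\bar q . \tag{2}$$

The window lies well above the $Z$ peak, where $w_u>w_d>0$ and $w_u/w_d\simeq2$.

**Deformations.** Write $q^\pm=q\pm\bar q$. At the input scale $Q_0$, I leave the gluon alone and set

$$\delta\bar q=-\delta q=(D\varphi)_q . \tag{3}$$

Here $\varphi(y)$ has one component for each spectrum to be matched, and $D$ is a constant flavour matrix. Evolution does not mix $q^-$ with $(g,q^+)$. The gluon and all $q^+$ are thus unchanged at every scale, and so is photon-exchange DIS on any target. Table 1 gives five choices of $D$.

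| Case | Flavour direction | Spectra matched | Further DIS left unchanged |
|---|---|---|---|
| 1 | $\delta\bar u,\ \delta\bar d$ free | $\sigma_C,\sigma_N$ | none |
| 2 | $\delta\bar c=-\delta\bar u,\ \ \delta\bar s=-\delta\bar d$ | $\sigma_C,\sigma_N$ | all inclusive DIS on protons |
| 3 | $\delta\bar c=\delta\bar s=-(\delta\bar u+\delta\bar d)/2$ | $\sigma_C,\sigma_N$ | all inclusive DIS on isoscalar targets |
| 4 | $\delta\bar u=\delta\bar d=-\delta\bar s=-\delta\bar c$ | $\sigma_C$ | all inclusive DIS on protons and neutrons |
| 5 | $\delta\bar d=-\delta\bar u$ | $\sigma_C$ | all DIS on isoscalar targets, also with a charm tag |

*Table 1: The deformations. Flavours not shown are not deformed at $Q_0$.*

The last column covers both neutral and charged currents. To check it, note that in cases 2–5 the shifts sum to zero over flavours. They therefore evolve with one common kernel, and the listed relations hold at all scales. Massless inclusive DIS on a proton sees the first four flavours only through $u+c$, $d+s$ and their antiquark counterparts. For a neutron, exchange $u$ and $d$; for an isoscalar target, replace both by their average. In case 5 the isoscalar PDFs themselves do not change.

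**Assumption on the true PDFs.** As $|N|\to\infty$ in a right half-plane, I assume that at $Q_0$

$$\hat u^-=c_0N^{-\beta}(1+o(1)),\qquad \hat d^-/\hat u^-\to r\in[0,1),\qquad \hat q^-/\hat u^-\to0\quad(q=s,c,b), \tag{A}$$

with $c_0>0$ and $\partial_N\hat q^-=O(|N|^{-\beta-1})$ for all $q$. This holds for the usual forms $x^a(1-x)^b\times$ smooth when the up quark dominates as $x\to1$.

**The equation.** The inclusive partonic cross sections are invariant under conjugation of both incoming partons. Each spectrum is therefore a quadratic form in $(g,q^+)$ plus a quadratic form in $q^-$. Under (3) the spectra change by exactly

$$F(\varphi)=L\varphi+\mathcal B(\varphi,\varphi),\qquad L={\rm Op}(\Lambda),\qquad {\rm Op}(a)\varphi\,(t)=\int_{{\rm Re}N=\gamma}\frac{dN}{2\pi i}\,e^{Nt}a(N,t)\,\hat\varphi(N). \tag{4}$$

The square matrix $\Lambda$ contains the coefficient functions, two evolution factors and the true $\hat q^-$. The symmetric bilinear map $\mathcal B$ has the same form, with $\hat q^-$ replaced by a second deformation.

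All symbols are analytic and polynomially bounded in a half-plane ${\rm Re}\,N\ge N_0\ge1$. Hence the maps are *causal*:

- If $\varphi$ vanishes for $y\le y_1$, then $L\varphi$ vanishes for $t\le y_1$.
- If also $\psi$ vanishes for $y\le y_2$, then $\mathcal B(\varphi,\psi)$ vanishes for $t\le y_1+y_2$.

**Large-$N$ behaviour.** I use the following properties of the splitting and coefficient functions through NNLO [11,12].

- Each is a finite sum of $\delta(y)$, distributions $[\ln^ky/y]_+$, and terms $\ln^ky\times$ smooth, with at most exponential growth. Its moment is a polynomial in $\ln N$ plus $O(|N|^{-1+\kappa})$ for any $\kappa>0$. An $N$-derivative gains a factor $1/|N|$.
- In the $q^-$ evolution, distributions occur only in the flavour-diagonal kernel, and only as $\delta(y)$ and $[1/y]_+$. The evolution matrix is therefore $e^{\nu(t)}N^{-\xi(t)}[1+O(|N|^{-1+\kappa})]$, with smooth real $\nu,\xi$.
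- In the coefficient functions, distributions occur only in the annihilation channel. The highest logarithm is the Born weight times $(2C_F\alpha_s\ln^2N/\pi)^n/n!$.

With (A) and $\eta=\beta+2\xi$, these give

$$\Lambda=c_0\,e^{2\nu(t)}N^{-\eta(t)}\,\frac{(2C_F\alpha_s\ln^2N/\pi)^n}{n!}\,\big[G(t)+o(1)\big], \tag{5}$$

where the bracket has bounded $t$-derivatives. Linearising (2) gives the two rows of $G$:

$$(G\varphi)_C=\cos^2\theta_C\,(\delta\bar d+r\,\delta\bar u)+\sin^2\theta_C\,(\delta\bar s+r\,\delta\bar c),\qquad (G\varphi)_N=w_u\,\delta\bar u+r\,w_d\,\delta\bar d .$$

Put $X=w_u-r^2w_d$ and $Y=w_u-rw_d$, so that $X\ge Y>0$. In cases 1–5, $|\det G|$ equals respectively

$$X\cos^2\theta_C,\quad X\cos2\theta_C,\quad X\cos^2\theta_C-\tfrac{1+r}2\,Y\sin^2\theta_C,\quad(1+r)\cos2\theta_C,\quad(1-r)\cos^2\theta_C .$$

All five are positive, so $\Lambda$ is invertible once $N_0$ is large enough. Derivatives in $t$ cost only powers of $\ln N$. For every $j\ge0$ and $\kappa>0$ we thus have, locally uniformly in $t$,

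$$\|\partial_t^j\Lambda\|+|N|\,\|\partial_t^j\partial_N\Lambda\|\le C|N|^{-\eta(t)+\kappa},\qquad \|\partial_t^j\Lambda^{-1}\|\le C|N|^{\eta(t)+1/2+\kappa}. \tag{6}$$

The spare power $1/2$ accommodates the transverse mass. With the Born coefficient function, $M_T\gg m_W$ and $\mu_F=M_T$, the $M_T$ spectrum has an extra factor

$$\frac38\int_0^1 dz\,\frac{z^N(2-z)}{\sqrt{1-z}}=\frac38\,B\big(N+1,\tfrac12\big)\,\frac{N+2}{N+3/2}\sim\frac{3\sqrt\pi}{8\sqrt N}$$

in the row $C$. The bounds (6) still hold, so Theorem 1 below also covers that spectrum.

### 2.2 The absorption theorem

**Theorem 1.** Assume (A). Fix a case of Table 1 and any $x_*$ with $M_{\max}^2/S<x_*<1$. Let new physics change the spectra listed for that case by $\Delta(t;\epsilon)$, which is smooth on the window, polynomial in a strength $\epsilon$, and zero at $\epsilon=0$. Then there is a smooth, compactly supported $\varphi$, polynomial in $\epsilon$ and zero at $\epsilon=0$, such that the deformed PDFs $f_\epsilon$ satisfy

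$$\sigma^{\rm SM}[f_\epsilon]=\sigma^{\rm SM}[f]+\Delta\quad\text{on the whole window, for every }\epsilon. \tag{7}$$

Moreover:

1. Photon-exchange DIS and the DIS of Table 1 are unchanged at all $x$ and $Q$.
2. Every PDF is unchanged for $x\ge x_*$, at every scale.
3. The momentum and valence sum rules hold.
4. On any compact region of $(x,Q)$ where the true densities are continuous and strictly positive, the deformed ones are positive for $|\epsilon|$ below some $\epsilon_0>0$.

The $W'$ contact interaction is the case $\epsilon=\hat W$, with $\Delta$ quadratic in $\epsilon$. Any other smooth signal is allowed, whatever its flavour structure or operator dimension.

Set $y_*=\ln(1/x_*)$, so that $0<y_*<t_-$. I first solve the linear equation on a short interval.

**Lemma.** For all sufficiently small $h$ and all $t_0\in[y_*,t_+]$, the following holds. If $R$ is smooth and vanishes for $t\le t_0$, there is a smooth, compactly supported $\psi$, vanishing for $y\le t_0$, with $L\psi=R$ on $[t_0,t_0+h]$. The map $R\mapsto\psi$ is linear.

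*Proof.* Take $h$ so small that (6) holds on $I=[t_0-h,t_0+2h]$ and the extreme values of $\eta$ on $I$ obey $\eta_+-\eta_-\le1/8$. Let $\chi$ be a smooth cutoff supported in $I$ and equal to 1 on $[t_0,t_0+h]$. Put

$$a=\chi\Lambda,\qquad b=\chi\Lambda^{-1}=\int dk\,b_k(N)\,e^{ikt}.$$

Integration by parts in $t$ gives $\|b_k\|\le C_j(1+|k|)^{-j}|N|^{\eta_++1/2+\kappa}$ for every $j$. Multiplication by $e^{ikt}$ shifts $N$ by $ik$, so

$${\rm Op}(a)\,{\rm Op}(b)=\chi^2+{\rm Op}(\rho),\qquad \rho(N,t)=\int dk\,\big[a(N+ik,t)-a(N,t)\big]\,b_k(N)\,e^{ikt}.$$

The moduli $|N+ik|$ and $|N|$ differ by at most a factor $1+|k|$. By (6), the bracket and each of its $t$-derivatives are bounded by a fixed power of $1+|k|$ times $C|N|^{-\eta_--1+\kappa}$. Choosing $\kappa=1/16$ gives

$$\|\partial_t^j\rho\|\le C_j|N|^{-1/4}.$$

Also, $\rho$ is analytic in $N$ and compactly supported in $t$.

Let $H^\ell$ be the space with norm $\|v\|_\ell^2=\int_{{\rm Re}N=\gamma}|N|^{2\ell}|\hat v|^2|dN|$, for $\ell\ge0$. Expand $\rho$ in Fourier modes as we did $b$. The modes are $O((1+|k|)^{-j}|N|^{-1/4})$, and multiplication by $e^{ikt}$ has norm at most $(1+|k|)^\ell$ on $H^\ell$. Hence ${\rm Op}(\rho)$ maps $H^\ell$ to $H^{\ell+1/4}$, and its norm on $H^0$ is at most $C\gamma^{-1/4}$, with $C$ independent of $\gamma$.

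For large $\gamma$ the Neumann series therefore solves $v+{\rm Op}(\rho)v=\chi R$. By causality each term of the series vanishes for $t\le t_0$, and so does $v$. Iterating $v=\chi R-{\rm Op}(\rho)v$ puts $v$ in every $H^\ell$.

Now $\psi={\rm Op}(b)v$ is smooth, is supported in $I$, and vanishes for $y\le t_0$. It satisfies

$$\chi L\psi=\chi R-(1-\chi^2)v,$$

which is $L\psi=R$ wherever $\chi=1$. Since $L$ is real, we may take the real part of $\psi$. ∎

*Proof of Theorem 1.* Extend each coefficient of $\Delta$ smoothly beyond the window so that it vanishes for $t\le y_*$. Call the result $T$. Choose $h\le y_*$ as in the Lemma and set $t_i=y_*+ih$.

Start from $\varphi_0=0$. Suppose that $\varphi_i$ is smooth and compactly supported, vanishes for $y\le y_*$, and solves $F(\varphi_i)=T$ for $t\le t_i$. Apply the Lemma at $t_i$ to $R=T-F(\varphi_i)$, and put $\varphi_{i+1}=\varphi_i+\psi$. Then

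$$F(\varphi_{i+1})=F(\varphi_i)+L\psi+2\mathcal B(\varphi_i,\psi)+\mathcal B(\psi,\psi).$$

The last two terms vanish for $t\le t_i+y_*$, and hence for $t\le t_{i+1}$. Thus $F(\varphi_{i+1})=T$ holds exactly for $t\le t_{i+1}$. Finitely many steps cover the window. Each step uses only linear and bilinear operations, so the final $\varphi$ is polynomial in $\epsilon$ and vanishes at $\epsilon=0$.

To restore the valence sum rules, take a smooth bump $\omega$ supported in $y>t_+$ with $\hat\omega(1)=1$. Replace $\varphi$ by $\varphi-\hat\varphi(1)\,\omega$. By causality this does not affect (7). The momentum sum rule involves only $g$ and $q^+$, so it holds already.

Property 1 was shown in Sec. 2.1. Property 2 holds because evolution in either direction is causal. Property 4 follows because the evolved deformation is uniformly $O(\epsilon)$ on compact regions. ∎

### 2.3 Size and consequences

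The theorem gives no value for $\epsilon_0$. The following solvable example shows that positivity need not stop the benchmark of Refs. [1,2].

Work at Born level with a fixed scale, two flavours and $\theta_C=0$. Take

$$u^-=y^3/3,\qquad d^-=y^3/6,\qquad \bar u=\bar d=\lambda y^7/3,\qquad\lambda=117/15625 .$$

The valence sum rules hold, and $\bar d/u^-\simeq0.05$ at $x=0.2$. Choose $[t_-,t_+]=[2.5,\,6.7]$, which is 0.49–4.01 TeV at $\sqrt S=14$ TeV. With $z=t/2.5$, take

$$K=\big(1-\tfrac15e^{-2.5(z-1)}\big)^2,$$

which is (1) with $\hat W=8.03\cdot10^{-5}$. Equation (2) gives $\sigma_C=\lambda t^{11}(1+z^4/100)/7920$.

Deform only the down flavour, with $\delta d=-\delta\bar d$. Then $\delta\sigma_C=u^-*\delta\bar d$ exactly, and convolution with $y^3/3$ is inverted by $\frac12\partial^4$. The signal is absorbed if, at $y=2.5z$,

$$\frac{\bar d+\delta\bar d}{\bar d}=\frac{\partial_z^4\,(z^{11}U)}{7920\,z^7},\qquad U=1-\tfrac32(1-K)\Big(1+\frac{z^4}{100}\Big)\ \text{ on the window.} \tag{8}$$

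*The range $z\le1$.* Here $U$ is free, provided that it and its first three derivatives match at $z=1$. These four values are $0.4546$, $1.1904$, $-2.2413$ and $1.92615$. With $\bar z=1-z$, take

$$U=z^8\,(0.4546+2.4464\,\bar z+5.72175\,\bar z^2+2.411375\,\bar z^3).$$

The ratio (8) becomes, with rounded coefficients,

$$z^8\,(0.982+0.551\,\bar z+74.6\,\bar z^2+53.5\,\bar z^3).$$

It is non-negative, and maximising each term separately shows that it is below 2.

*The window.* Use

$$\partial_t^4\big(t^me^{-jt}\big)=\frac{m!}{(m-4)!}\,t^{m-4}e^{-jt}\,{}_1F_1(-4;m-3;jt)$$

for $m=11,15$ and $j=1,2$. Both quartic polynomials ${}_1F_1$ are bounded by 1 in modulus on $[0,13.4]$. This gives

$$|\delta\bar d/\bar d|\le0.66\,e^{-2.5(z-1)}(1+0.042z^4)<0.7 .$$

*Beyond the window.* The region $y>6.7$ holds 64% of the $\bar d$ number. The valence sum rule can therefore be restored there with $|\delta\bar d|\le\bar d$.

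So $|\delta\bar d|\le\bar d$ everywhere, and all densities are non-negative. This piecewise smooth deformation hides a 36% deficit at 4 TeV exactly and leaves photon-exchange DIS intact. It lowers $\bar d$ by about 20% at $x=0.1$ and 60% at $x=0.2$. Fixed-target Drell–Yan data would be sensitive to such a shift.

The spurious diboson deviations found in Refs. [1,2] also take an exact form. The Drell–Yan-like part of the $WH$ mass spectrum is $\sigma_C$ times a PDF-independent factor [13]. If the contact interaction involves only fermions, this spectrum is unaffected by the $W'$. Its ratio to the prediction made with $f_\epsilon$ is then exactly $1/K(M)$, or 1.56 at 4 TeV for the benchmark.

## 3 Possible solutions

### 3.1 Combining high- and low-energy observables

**Coverage in $x$.** Perfect knowledge of all PDFs above $x_*$ does not prevent absorption if $x_*>M_{\max}^2/S$. This bound is optimal. By causality, the PDFs at $x\ge x_*$ fix the spectra at $M^2\ge x_*S$, so no signal can be absorbed at those masses. For $M_{\max}=4$ TeV the critical value is $x_*=0.082$, well below the central-rapidity value $M_{\max}/\sqrt S=0.29$.

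**Further data points.** A global fit also contains finitely many measurements that Theorem 1 does not protect. Let $O(\varphi)\in\mathbb R^p$ be their shifts, which are at most quadratic in $\varphi$, and let $O'$ be the linear part. Let $\mathcal K$ be the space of smooth, compactly supported $\varphi$ that vanish for $y\le y_*$ and obey $\hat\varphi(1)=0$ and $L\varphi=0$ on the window.

**Corollary 2.** If $O'$ maps $\mathcal K$ onto $\mathbb R^p$, then for small $\epsilon$ equation (7) and properties 1–4 can be satisfied with all $p$ further measurements exactly unchanged.

*Proof.* Choose $\phi_j\in\mathcal K$ such that $O'(\phi_j)$ is the $j$-th unit vector. Run the induction from $\varphi_0=\sum_j\zeta_j\phi_j$ with the target $T+L\varphi_0$, which still equals $\Delta$ on the window. The first residual is $T-\mathcal B(\varphi_0,\varphi_0)$. The result is therefore polynomial in $(\epsilon,\zeta)$ and has the form $\varphi=\varphi_0+O(\epsilon)+O(\zeta^2)$. The implicit function theorem gives $\zeta(\epsilon)=O(\epsilon)$ with $O(\varphi)=0$. ∎

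The hypothesis fails only if some combination of the added points is, at first order in these deformations, already fixed by the spectra in the window.

**A combination that works.** Suppose that photon-exchange DIS and isoscalar neutrino DIS with a charm tag have fixed the $q^+$, the sum $u^-+d^-$ and the heavier flavours. The only freedom left is that of case 5, $\varphi=\delta\bar d=-\delta\bar u$.

**Proposition 3.** Work at Born level with a fixed scale, constant $w_u>w_d$ and $\theta_C=0$, and assume (A). No $\varphi$ with absolutely convergent moments gives $\delta\sigma_C\le0$ and $\delta\sigma_N\le0$ for all $M_{\min}\le M<\sqrt S$, unless both shifts vanish almost everywhere in that range.

*Proof.* Write $u,d$ for the moments $\hat u^-,\hat d^-$. From (2),

$$\delta\hat\sigma_C=(u-d)\hat\varphi+2\hat\varphi^2,\qquad \delta\hat\sigma_N=-(w_uu-w_dd)\hat\varphi-(w_u+w_d)\hat\varphi^2 .$$

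Eliminating the linear term gives

$$(w_uu-w_dd)\,\delta\hat\sigma_C+(u-d)\,\delta\hat\sigma_N=(w_u-w_d)(u+d)\,\hat\varphi^2 . \tag{9}$$

For large real $N$ the right side is non-negative. On the left, the region $t>t_+$ contributes $O(e^{-Nt_+})$ to each moment, and the region $t<t_+$ contributes a non-positive amount. If one shift is non-zero there, its contribution lies below $-Ce^{-Nt'}$ for some $C>0$ and $t'<t_+$. After division by $u$, the two coefficients tend to $w_u-rw_d>0$ and $1-r>0$. The left side is then negative for large $N$, a contradiction. ∎

The $W'$ contact interaction multiplies the $W^3$ part of the left-handed amplitudes by $1-\hat WM^2/m_W^2$. The charged-current, up-quark and down-quark rates all decrease as long as

$$0<\hat WM^2/m_W^2\le2-\tfrac23\tan^2\theta_W\simeq1.8 .$$

At 14 TeV this holds at all masses for $0<\hat W\le5.9\cdot10^{-5}$. That includes the whole range left absorbable in Refs. [1,3]. Under the conditions of Proposition 3, none of that range is absorbed exactly.

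On a finite window, Theorem 1 shows that each ingredient matters. Exact absorption returns without the neutral-current spectrum (case 5), without the charm tag (case 3), or without the neutrino data (case 1). Even perfect inclusive EIC and FPF data together cannot stop the absorption of the charged-current signal (case 4).

### 3.2 Simultaneous fits

Compare two hypotheses: new physics with PDFs $f$, and the SM with PDFs $f_\epsilon$. They predict identical values for all data protected by Theorem 1, in any binning. Suppose that the remaining data are independent of these and have Gaussian errors. Let $\Delta\chi^2_{\rm rest}$ be the squared distance between the two predictions for the remaining data.

The likelihood ratio of the two hypotheses involves only the remaining data. By the Neyman–Pearson lemma, any test of the SM that is valid when the PDFs are $f_\epsilon$ has median significance

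$$Z\le\sqrt{\Delta\chi^2_{\rm rest}} . \tag{10}$$

This bound does not depend on the precision of the high-mass spectra or of the protected DIS. It applies equally to conservative fits, simultaneous fits and bias-corrected estimators. If there are no remaining data, the power of the test cannot exceed its significance level. Any sensitivity beyond (10) comes from a parametrisation or prior that disfavours $f_\epsilon$.

The successful simultaneous fits of Refs. [1,5] do not contradict this. They contain unprotected data, such as fixed-target Drell–Yan and charge-separated $W$ production. Angular information [6], rapidity distributions and other beam energies also lie outside the theorem.

The scope of these results is limited in three ways. Theorem 1 concerns spectra without lepton cuts. Cases 2–4 need strange and charm asymmetries and neglect the charm mass. Finally, I have not computed $\epsilon_0$ at NNLO or checked the hypothesis of Corollary 2 for a specific dataset, so I give no new numerical mass threshold for a global fit.
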